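\documentclass[11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{dsfont}
\usepackage{parskip}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kk}{\mathds{k}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\st}{\mathrm{st}}
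\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cupp}{\mathrm{cup}}
\newcommand{\Cong}{\mathrm{Cong}}

\title{Units and the derived Hecke action on the trivial cohomology of division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Extending a result of Venkatesh, Sahu proved that the stable cohomology attached to a division algebra over a number field $F$ is free of rank one over the image of the strict derived Hecke algebra, and that this action has a rational form. This article gives a short proof of his theorem and of its companion for the whole Hecke trivial cohomology. No algebraic $K$-theory or \'etale Chern class is used. We define additive congruence classes by transfer from a finite projective space and evaluate them on the units of $F(\mu_\ell)$. Dirichlet's unit theorem then supplies as many independent classes as Borel's theorem allows.
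\end{abstract}

\section{Introduction}
\label{section1}
The derived Hecke algebra of Venkatesh \cite{venkatesh} enlarges the Hecke algebra of an arithmetic manifold by operators that raise the cohomological degree. These operators are defined with torsion coefficients and reach characteristic zero only through an $\ell$-adic limit, so it is not evident that they respect a rational structure. One case in which this is known is the trivial eigensystem of a division algebra. Venkatesh treated imaginary quadratic base fields \cite[\S5]{venkatesh}, and Sahu \cite{sahu} treated all number fields. The purpose of this article is to prove Sahu's structure theorems by a shorter and more elementary route.

Let $\sD$ be a central division algebra of dimension $d^2$ over a number field $F$, and let $Y$ be the arithmetic manifold of $\sG=\SL_1(\sD)$ at a neat level. For a fixed large $r$, left multiplication on $\sD^{\oplus r}$ maps the fundamental group of $Y$ into $\SL_N(\OO_F)$, where $N=rd^2$. The classes pulled back from this group form the \textit{stable subspace} $H^*(Y,\cdot)_{\st}$. Throughout the article, $S$ is the set of primes $\ell$ with at least one of the following properties:
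\begin{itemize}
\item $\ell\le N$, or $\ell$ ramifies in $F$;
\item $H_i(\SL_N(\OO_F),\Z)$ has $\ell$-torsion for some $i\le\dim Y$.
\end{itemize}
This set is finite and does not depend on the level.

Shrinking the level at a finite place $v$ gives Galois coverings of $Y$, whose characteristic classes are the \textit{congruence classes} at $v$. Write $\Cong_n$ for the subalgebra of $H^*(Y,\Z/\ell^n)$ that they generate as $v$ runs over the good places with residue cardinality $q_v\equiv1\pmod{\ell^n}$. The main difficulty lies in the following statement; its first assertion is Proposition~1.2 of \cite{sahu}.

\begin{proposition}
\label{prop:cong}
Let $\ell\notin S$ and $n\ge1$. Then $\Cong_n=H^*(Y,\Z/\ell^n)_{\st}$. The equality persists if finitely many places are omitted from the definition of $\Cong_n$.
\end{proposition}

Both earlier treatments pass through higher $K$-theory and its comparison with Galois cohomology. Sahu uses a density theorem for the reduction maps $K_{2j-1}(\OO_F)/\ell\to K_{2j-1}(\F_v)/\ell$, proved in a separate paper by means of Soul\'e's Chern classes and quoted as \cite[Theorem~5.5]{sahu}. To return to cohomology he needs mod $\ell$ Hurewicz theorems for $\OO_F$ and for $\F_v$, a spectral sequence comparing $\mathrm{GL}_\infty$ with $\SL_\infty$, and Quillen's computation for finite fields \cite{quillen72}.

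We use none of these results. In Section~\ref{section3} a single transfer produces characteristic classes of representations over $\F_v$, and counting lines shows that they are additive. In Section~\ref{section4} we restrict them to the norm one units of $F(\mu_\ell)$, an abelian subgroup of $\SL_{\ell-1}(\OO_F)$. This gives a lower bound for the algebra they generate, and the bound equals the Betti numbers computed by Borel. The freedom to omit a place in Proposition~\ref{prop:cong} also removes the need to study a Hecke operator at $v$ on congruence classes at the same $v$.

Let $\T'_\ell$ be the strict derived Hecke algebra (Section~\ref{section2.2}). The main theorem \cite[Theorem~1.3]{sahu} is the following.

\begin{theorem}
\label{thm:st}\emph{(Sahu)}
Let $\ell\notin S$.
\begin{enumerate}
\item The algebra $\T'_\ell$ preserves $H^*(Y,\Z_\ell)_{\st}$. Over the image $\T'_{\ell,\st}$ of $\T'_\ell$ in its endomorphism ring, this module is free of rank one, with the unit class as a basis.
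\item The algebra $\T'_{\ell,\st}\otimes\Q_\ell$ is the $\Q_\ell$-algebra generated by the cup products with the classes of $H^*(Y,\Q)_{\st}$.
\end{enumerate}
\end{theorem}

We also recover the two results on the Hecke trivial cohomology $H^*(Y,\cdot)_{\tr}$, namely Corollary~1.4 and Theorem~1.5 of \cite{sahu}.

\begin{corollary}
\label{cor:tr}
If $d$ is odd or $F$ is totally imaginary, then for all but finitely many $\ell$ Theorem~\ref{thm:st} holds with the trivial cohomology in place of the stable subspace.
\end{corollary}

For even $d$ let $\mathcal M$ be the set of real places at which $\sD$ splits, and for odd $d$ let $\mathcal M=\emptyset$. Each $\sigma\in\mathcal M$ gives an Euler class $\varepsilon^\sigma\in H^d(Y,\Z)$ (Section~\ref{section5.2}). Put $\varepsilon_J=\prod_{\sigma\in J}\varepsilon^\sigma$ for $J\subseteq\mathcal M$.

\begin{theorem}
\label{thm:tr}\emph{(Sahu)}
The following hold for all but finitely many $\ell$.
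\begin{enumerate}
\item The algebra $\T'_\ell$ preserves $H^*(Y,\Z_\ell)_{\tr}$. Over the image $\T'_{\ell,\tr}$ of $\T'_\ell$ in its endomorphism ring, this module is free with basis $\{\varepsilon_J\mid J\subseteq\mathcal M\}$.
\item The algebra $\T'_{\ell,\tr}\otimes\Q_\ell$ is the $\Q_\ell$-algebra generated by the cup product action of $H^*(Y,\Q)_{\st}$ on $H^*(Y,\Q)_{\tr}$.
\end{enumerate}
\end{theorem}

Several ideas in the proof have earlier sources. The passage from congruence classes to the Hecke action is due to Venkatesh and Sahu, and Section~\ref{section5.2} follows the outline of \cite{sahu}. Our additive classes are power sum versions of Quillen's classes \cite{quillen72}. Their definition and the counting argument parallel work of Lahtinen and Sprehn \cite{ls}, who transfer from the Grassmannian of planes in the defining characteristic. Detection on groups of units goes back to Quillen \cite{quillen71}. The cycles in Lemma~\ref{lem:units} are homological versions of Soul\'e's products of a unit with a power of the Bott element \cite{soule}; see also \cite{cgz} for $K_3$. Units are detected in residue fields, for the derived Hecke algebra of $\mathbb G_m$, in \cite{kk} and \cite{kwon}. Finally, Proposition~\ref{prop:gen} uses the classical argument that independent primitive elements of odd degree generate an exterior algebra \cite{mm}.

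\subsection{Notation and conventions}
\label{section1.1}
The setting is that of \cite{sahu}. We assume $d\ge2$, since $Y$ is a point when $d=1$. For a place $v$ put $G_v=\sG(F_v)$. If $v$ is finite, $\OO_v$ is the valuation ring and $\F_v$ is the residue field, of size $q_v$. Fix a maximal order $\OO_{\sD}$ and a neat level $\sK_f=\prod_vK_v$ with $K_v\subseteq\OO_{\sD,v}^\times$. Let $\sK$ be a maximal compact subgroup of $\sG(F\otimes\mathbb R)$, and set
\[
\sX=\sG(F\otimes\mathbb R)/\sK,\qquad Y=\sG(F)\backslash\sX\times\sG(\mathbb A_{F,f})/\sK_f,\qquad\delta=\dim Y.
\]
The manifold $Y$ is compact. A finite place $v$ is \textit{good} if $\sD$ splits at $v$ and $K_v$ is hyperspecial. This holds for almost all $v$, and then an isomorphism $\OO_{\sD,v}\cong M_d(\OO_v)$ identifies $K_v$ with $\SL_d(\OO_v)$. A good place is \textit{admissible} for a coefficient ring $\kk$ if $q_v\in\kk^\times$.

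We write $\cupp_c$ for the operator $x\mapsto x\cup c$, and $p_!$ for the transfer along a finite covering $p$. Transfer is compatible with composition, pullback and change of coefficients, and satisfies the projection formula $p_!(p^*x\cup y)=x\cup p_!y$.

\section{Stable classes and Hecke operators}
\label{section2}
This section collects the definitions and states the classical theorems on which they rest.

\subsection{The stable subspace}
\label{section2.1}
Put $\Gamma_M=\SL_M(\OO_F)$ and $\Gamma_\infty=\varinjlim\Gamma_M$. Let $\sigma$ be an infinite place. The symmetric spaces of $\SL_M(F_\sigma)$ and $G_\sigma$ have tangent spaces at the base point consisting of Hermitian matrices, of sizes $M$ and $d$ respectively. On either space the formula
\begin{equation}
\label{eq:alpha}
\alpha^\sigma_{2j-1}(A_1,\dots,A_{2j-1})=\sum_{\nu\in\mathfrak S_{2j-1}}\operatorname{sgn}(\nu)\operatorname{Tr}\big(A_{\nu(1)}\cdots A_{\nu(2j-1)}\big)
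\end{equation}
defines an invariant differential form. For $j\ge2$ let $\Sigma_j$ be the set of all infinite places if $j$ is odd, and the set of complex places if $j$ is even. Put $R_j=|\Sigma_j|$.

As in \cite[\S4]{sahu}, fix an integer $r$ and an $\OO_F$-basis of $\OO_{\sD}^{\oplus r}$, where $N=rd^2$ exceeds $\delta$ and the following hold in every degree $i\le\delta$:
\begin{enumerate}[label=(\Alph*)]
\item $H_i(\Gamma_N,\Z)\to H_i(\Gamma_\infty,\Z)$ is an isomorphism.
\item The forms \eqref{eq:alpha} identify the degree $i$ part of the free exterior algebra on $\{\alpha^\sigma_{2j-1}\mid j\ge2,\ \sigma\in\Sigma_j\}$ with $H^i(\Gamma_N,\C)$.
\end{enumerate}
By the theorems of van der Kallen \cite{kallen} and Borel \cite{borel}, any sufficiently large multiple of the class number of $F$ is such an $r$. The groups $H_i(\Gamma_N,\Z)$ are finitely generated \cite{bs}, which is why $S$ is finite.

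Suppose that $\delta>0$. Strong approximation \cite[Theorem~7.12]{pr} gives $Y=\Gamma\backslash\sX$ with $\Gamma=\sG(F)\cap\sK_f\subseteq\OO_{\sD}^\times$, so $Y$ is a classifying space for $\Gamma$. Left multiplication on $\OO_{\sD}^{\oplus r}$ defines $\iota:\Gamma\to\Gamma_N$.

\begin{definition}
The \textit{stable subspace} $H^*(Y,\kk)_{\st}$ is the image of the ring homomorphism $\iota^*:H^*(\Gamma_N,\kk)\to H^*(Y,\kk)$.
\end{definition}

If $\delta=0$, then $Y$ is a finite set and the stable classes are the constants. The same is true of the congruence classes, so Proposition~\ref{prop:cong} is clear in that case.

By finite generation of homology, the stable subspace commutes with flat extension of coefficients. Since inverse limits of finite groups are exact, we also have
\begin{equation}
\label{eq:limit}
H^*(Y,\Z_\ell)_{\st}=\varprojlim_nH^*(Y,\Z/\ell^n)_{\st}.
\end{equation}

\subsection{The strict derived Hecke algebra}
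\label{section2.2}
Let $v$ be a finite place. Replacing $K_v$ by an open normal subgroup $K'$ gives a Galois covering of $Y$ with group $K_v/K'$. The classifying maps of these coverings define a ring homomorphism
\[
H^*(K_v,\kk)\to H^*(Y,\kk),\qquad a\mapsto\langle a\rangle,
\]
on continuous cohomology. Its image consists of the \textit{congruence classes} at $v$. When $\delta>0$ it is restriction along $\Gamma\to K_v$.

For $g\in G_v$, let $Y_g$ be the manifold obtained by replacing $K_v$ with $K_{v,g}=K_v\cap gK_vg^{-1}$. It has two finite covering maps $\pi,\widetilde\pi:Y_g\to Y$, induced by the identity and by right translation by $g$. For $a\in H^*(K_{v,g},\kk)$ the \textit{derived Hecke operator} $h_{g,a}$ is
\[
h_{g,a}(x)=\pi_!\big(\widetilde\pi^*x\cup\langle a\rangle\big).
\]
Taking $a=1$ gives the classical operator $T_g$, of degree $\deg T_g=[K_v:K_{v,g}]$. Taking $g=1$ gives $\cupp_{\langle a\rangle}$.

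Let $\T_n$ be the algebra of endomorphisms of $H^*(Y,\Z/\ell^n)$ generated by the $h_{g,a}$ at good places with $q_v\equiv1\pmod{\ell^n}$. The \textit{strict derived Hecke algebra} $\T'_\ell$ acts on $H^*(Y,\Z_\ell)$. It is generated by the limits of compatible sequences $t_n\in\T_n$, together with the $T_g$ at admissible places.

A class $x$ is \textit{Hecke trivial} if, for each $g$ at each admissible place, some power of $T_g-\deg T_g$ kills it. Following Sahu, we call $x$ \textit{super-trivial at $g$} if $\widetilde\pi^*x=\pi^*x$, and \textit{super-trivial} if this holds for all $g$ at all admissible places. Each of these last two conditions defines a subring. The next lemma is formal; compare \cite[Lemma~2.8]{venkatesh} and \cite[Proposition~3.8]{sahu}.

\begin{lemma}
\label{lem:formal}
Let $g\in G_v$.
\begin{enumerate}
\item A congruence class at a place $w\ne v$ is super-trivial at $g$.
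\item If $x$ is super-trivial at $g$, then $h_{g,a}(x)=x\cup\langle\operatorname{cor}a\rangle$, where $\operatorname{cor}$ is corestriction to $K_v$. In particular $T_gx=(\deg T_g)x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translation by $g$ commutes with $K_w$. Hence a covering of $Y$ obtained by shrinking $K_w$ pulls back, under both $\pi$ and $\widetilde\pi$, to the corresponding covering of $Y_g$. This proves (i).

For (ii), the projection formula gives $h_{g,a}(x)=x\cup\pi_!\langle a\rangle$. The class $a$ comes from $K_{v,g}/K'$ for some open normal subgroup $K'$ of $K_v$, and $\pi$ is a pullback of the covering $B(K_{v,g}/K')\to B(K_v/K')$. Thus $\pi_!\langle a\rangle=\langle\operatorname{cor}a\rangle$.
\end{proof}

\section{Additive classes over finite fields}
\label{section3}
In this section $\ell>d$ is a prime, $\kk=\Z/\ell^n$, and $q$ is a prime power with $q\equiv1\pmod{\ell^n}$. The periodic complex computing $H^*(\F_q^\times,\kk)$ has differentials $0$ and $q-1$, both of which vanish in $\kk$. Hence this cohomology is free over $\kk$ and surjects onto $H^*(\F_q^\times,\Z/\ell)$. The letter $b$ always denotes a homogeneous class of positive degree in $H^*(\F_q^\times,\kk)$.

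Let $V$ be a finite-dimensional representation of a group $\Pi$ over $\F_q$, and let $\PP(V)$ be its finite set of lines. For a $\Pi$-set $Z$ write $Z_\Pi=E\Pi\times_\Pi Z$. The covering $(V\smallsetminus0)_\Pi\to\PP(V)_\Pi$ is Galois with group $\F_q^\times$, so $b$ determines a class $b(V)$ on $\PP(V)_\Pi$. Define
\[
s_b(V)\in H^*(\Pi,\kk)
\]
to be the transfer of $b(V)$ along the finite covering $\PP(V)_\Pi\to B\Pi$. This class is natural in $\Pi$ and compatible with reduction of coefficients. For a character $\chi:\Pi\to\F_q^\times$ we have $s_b(\chi)=\chi^*b$, which is zero when $\chi$ is trivial.

\begin{lemma}
\label{lem:add}
We have $s_b(V\oplus W)=s_b(V)+s_b(W)$.
\end{lemma}

\begin{proof}
Write $\PP(V\oplus W)=\PP(W)\sqcup Z$. The first part contributes $s_b(W)$. Projection to $V$ maps each line in $Z$ isomorphically onto a line of $V$. This gives a covering $p:Z_\Pi\to\PP(V)_\Pi$ of degree $q^{\dim W}$, and $b(V\oplus W)$ restricts to $p^*b(V)$ on $Z_\Pi$. So $Z$ contributes $q^{\dim W}s_b(V)=s_b(V)$.
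\end{proof}

\begin{lemma}
\label{lem:finite}
The classes $s_b(\F_q^d)$ generate the $\kk$-algebra $H^*(\SL_d(\F_q),\kk)$.
\end{lemma}

\begin{proof}
Let $A=(\F_q^\times)^d$ be the diagonal torus, with coordinates $\chi_1,\dots,\chi_d$, and let $A'=A\cap\SL_d(\F_q)$. The index of $A'$ in $\SL_d(\F_q)$ is
\[
q^{d(d-1)/2}\prod_{i=1}^d(1+q+\dots+q^{i-1})\equiv d!\not\equiv0\pmod\ell.
\]
Hence restriction embeds $H^*(\SL_d(\F_q),\kk)$ in $H^*(A',\kk)^{\mathfrak S_d}$. The latter is a quotient of $H^*(A,\kk)^{\mathfrak S_d}$, because $A'$ is a direct factor of $A$ and $d!$ is a unit. By the K\"unneth formula and averaging, $H^*(A,\kk)^{\mathfrak S_d}$ is spanned by $1$ and the sums
\[
[b_1,\dots,b_t]=\sum_{i_1,\dots,i_t\ \text{distinct}}\chi_{i_1}^*b_1\cdots\chi_{i_t}^*b_t.
\]
Grouping terms according to which indices coincide shows that $[b_1]\cdots[b_t]-[b_1,\dots,b_t]$ is a signed sum of shorter brackets. By induction the classes $[b]$ generate the invariants. Finally $[b]=s_b(\chi_1\oplus\dots\oplus\chi_d)$ by Lemma~\ref{lem:add}, so $[b]$ and $s_b(\F_q^d)$ agree on $A'$.
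\end{proof}

\section{Detection of congruence classes on units}
\label{section4}
Assume that $\delta>0$, and fix $\ell\notin S$ and $n\ge1$. Let $\mathcal Q$ consist of all but finitely many of the good places with $q_v\equiv1\pmod{\ell^n}$.

Put $E=F(\mu_\ell)$ and $\Delta=\operatorname{Gal}(E/F)$, and let $\zeta$ generate $\mu_\ell$. Since $\ell$ is unramified in $F$, the cyclotomic character $\omega:\Delta\to(\Z/\ell)^\times$ is an isomorphism and $\OO_E=\OO_F[\zeta]$ is free of rank $\ell-1$ over $\OO_F$. Let
\[
U=\{u\in\OO_E^\times\mid N_{E/F}(u)=1\}.
\]
This group contains $\mu_\ell$, and its action on $\OO_E$ embeds it in $\Gamma_{\ell-1}$.

\begin{lemma}
\label{lem:units}
Let $2\le j\le\ell-2$. The classes $s_b(\OO_E/v\OO_E)$, for $v\in\mathcal Q$ and $b\in H^{2j-1}(\F_v^\times,\Z/\ell)$, span a subspace of $H^{2j-1}(U,\Z/\ell)$ of dimension at least $R_j$.
\end{lemma}

\begin{proof}
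Let $U_j$ be the $\omega^{1-j}$-eigenspace of $\Delta$ in $U/U^\ell=H_1(U,\Z/\ell)$. Note that $\omega^{1-j}$ is neither $1$ nor $\omega$. We show that $\dim U_j\ge R_j$, and that $U_j$ embeds in the dual of the span in question.

\textit{Dimension.} By Dirichlet's theorem, $U\otimes\Q$ agrees up to trivial summands with the permutation representation of $\Delta$ on the infinite places of $E$. The stabilizer of such a place is trivial over a complex place of $F$, and is $\omega^{-1}(\{\pm1\})$ over a real one. So a nontrivial character occurs once for each complex place of $F$ and, if it is even, once for each real place. The Teichm\"uller lift of $\omega^{1-j}$ therefore has multiplicity $R_j$ in $U\otimes\Q_\ell$. As $|\Delta|$ is prime to $\ell$, it follows that $\dim U_j\ge R_j$.

\textit{Pairing.} For a finite cyclic group $C$ and odd $\ell$, the Pontryagin ring $H_*(C,\Z/\ell)$ is naturally the tensor product of the exterior algebra on $C/C^\ell$, in degree $1$, and the divided power algebra on the $\ell$-torsion of $C$, in degree $2$ \cite[V.6]{brown}. Choose a generator $\beta$ of $H_{2j-2}(\mu_\ell,\Z/\ell)$. Then $\Delta$ acts on $\beta$ by $\omega^{j-1}$. Thus for $u\in U_j$ the product
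\[
u\cdot\beta\in H_{2j-1}(U,\Z/\ell)
\]
is $\Delta$-invariant, and it depends linearly on $u$.

A place $v\in\mathcal Q$ splits completely in $E$. Let $w$ be any place above it, with reduction map $\chi_w:U\to\F_w^\times=\F_v^\times$. As a representation of $U$, the space $\OO_E/v\OO_E$ is the sum of the characters $\chi_w\circ\tau$ for $\tau\in\Delta$. Lemma~\ref{lem:add} and the invariance of $u\cdot\beta$ give
\begin{equation}
\label{eq:pairing}
\big(s_b(\OO_E/v\OO_E),\,u\cdot\beta\big)=(\ell-1)\big(b,\,\chi_w(u)\cdot\chi_{w*}\beta\big),
\end{equation}
where $(\cdot,\cdot)$ is the pairing of cohomology with homology. Now $\chi_w$ maps $\mu_\ell$ isomorphically onto the $\ell$-torsion of $\F_v^\times$. So multiplication by $\chi_{w*}\beta$ is injective on $H_1(\F_v^\times,\Z/\ell)$. Consequently \eqref{eq:pairing} vanishes for every $b$ only if $u$ is an $\ell$-th power modulo $w$.

\textit{Injectivity.} Suppose that \eqref{eq:pairing} vanishes for all $v$ and $b$, and write $u$ also for a representative in $U$. Put $L=F(\mu_{\ell^n})$. The primes of $L$ of degree one over $F$ have Dirichlet density one. Almost all of them lie over $\mathcal Q$, and hence split in $L(u^{1/\ell})$. By Chebotarev's theorem $u^{1/\ell}\in L$. The cyclic extension $L/E$ has no subextension of degree $\ell$ other than $E(\zeta^{1/\ell})$, so Kummer theory gives $u=\zeta^ke^\ell$ with $k\in\Z$ and $e\in\OO_E^\times$. The norm of $e$ is an $\ell$-th root of unity in $F$, so $e\in U$. Hence $\Delta$ acts on the class of $u$ through $\omega$. Since $\omega\ne\omega^{1-j}$, that class is trivial.
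\end{proof}

\begin{proposition}
\label{prop:gen}
For $i\le\delta$, the module $H^i(\Gamma_N,\Z/\ell^n)$ is spanned by products of the classes $s_b(\F_v^N)$ with $v\in\mathcal Q$.
\end{proposition}

\begin{proof}
Since $\ell\notin S$, the universal coefficient theorem identifies $H^i(\Gamma_N,\Z/\ell^n)\otimes\Z/\ell$ with $H^i(\Gamma_N,\Z/\ell)$, and shows that this space has the same dimension as $H^i(\Gamma_N,\C)$. Every $b$ with coefficients in $\Z/\ell$ lifts to $\Z/\ell^n$. By Nakayama's lemma we may therefore use coefficients in $\Z/\ell$, keeping the same set $\mathcal Q$.

By Lemma~\ref{lem:add} the classes $s_b(\F_v^M)$ are compatible as $M$ varies. They define classes in $H^*(\Gamma_\infty,\Z/\ell)=\varprojlim H^*(\Gamma_M,\Z/\ell)$. If $3\le2j-1\le\delta$, then $j\le\ell-2$ because $\delta<N<\ell$. So Lemma~\ref{lem:units} lets us choose $R_j$ of these classes in each such degree $2j-1$, say $\xi_1,\dots,\xi_m$ in all, whose restrictions $\bar\xi_1,\dots,\bar\xi_m$ to $U$ are linearly independent.

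Embed the product of $m$ copies of $U$ block diagonally in $\Gamma_\infty$. By additivity, $\xi_k$ restricts to $\sum_{t=1}^m\operatorname{pr}_t^*\bar\xi_k$. The K\"unneth component of the restriction of $\xi_1\cdots\xi_m$ in $H^{>0}(U,\Z/\ell)^{\otimes m}$ is therefore
\[
\sum_{\nu\in\mathfrak S_m}\pm\,\bar\xi_{\nu(1)}\otimes\dots\otimes\bar\xi_{\nu(m)}.
\]
Its terms are linearly independent, so $\xi_1\cdots\xi_m\ne0$.

The $\xi_k$ have odd degree, so they anticommute and have square zero. It follows that their squarefree monomials are linearly independent. Indeed, multiplying a nontrivial relation by the complement of one of its shortest monomials would give $\xi_1\cdots\xi_m=0$. By (B), the number of these monomials in degree $i\le\delta$ is $\dim H^i(\Gamma_N,\C)$. By (A), they restrict to a basis of $H^i(\Gamma_N,\Z/\ell)$.
\end{proof}

\paragraph{Proof of Proposition~\ref{prop:cong}.}
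Let $v\in\mathcal Q$, and let $\Gamma$ act on $V_v=\F_v^d$ through $K_v=\SL_d(\OO_v)$. The kernel of $K_v\to\SL_d(\F_v)$ is a pro-$p$ group with $p\ne\ell$, so inflation is an isomorphism. By Lemma~\ref{lem:finite}, the congruence classes at $v$ form the algebra generated by the $s_b(V_v)$.

The pullback of $\F_v^N$ under $\iota$ is $M_d(\F_v)^{\oplus r}\cong V_v^{\oplus rd}$. Hence
\[
\iota^*s_b(\F_v^N)=rd\,s_b(V_v),
\]
and $rd$ is a unit modulo $\ell$. So the congruence classes at the places of $\mathcal Q$ generate the same algebra as the classes $\iota^*s_b(\F_v^N)$. Since $Y$ has no cohomology above degree $\delta$, Proposition~\ref{prop:gen} shows that this algebra is the stable subspace. \hfill$\square$

\section{Proofs of the structure theorems}
\label{section5}

\subsection{Proof of Theorem~\ref{thm:st}}
\label{section5.1}
We determine the action of $\T'_\ell$ on all super-trivial classes at once.

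\begin{lemma}
\label{lem:action}
Let $\ell\notin S$. The ring $\mathcal A$ of super-trivial classes in $H^*(Y,\Z_\ell)$ contains $H^*(Y,\Z_\ell)_{\st}$ and is preserved by $\T'_\ell$. The image of $\T'_\ell$ in $\operatorname{End}(\mathcal A)$ is $\{\cupp_c\mid c\in H^*(Y,\Z_\ell)_{\st}\}$.
\end{lemma}

\begin{proof}
Let $\mathcal A_n$ be the ring of super-trivial classes with coefficients in $\Z/\ell^n$, so that $\mathcal A=\varprojlim\mathcal A_n$. Given a place $v$, Proposition~\ref{prop:cong} shows that $\Cong_n=H^*(Y,\Z/\ell^n)_{\st}$ is generated by congruence classes at places other than $v$. Hence $\Cong_n\subseteq\mathcal A_n$ by Lemma~\ref{lem:formal}(i), and $\mathcal A$ contains the stable subspace.

By Lemma~\ref{lem:formal}(ii), each generator of $\T_n$ acts on $\mathcal A_n$ as $\cupp_c$ with $c\in\Cong_n$. Since $\Cong_n$ is a subring of $\mathcal A_n$, the same holds for every $t_n\in\T_n$, necessarily with $c=t_n(1)$. By \eqref{eq:limit}, a limit $t=\varprojlim t_n$ acts on $\mathcal A$ as the cup product with the stable class $t(1)$. The classical operators act on $\mathcal A$ by scalars.

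Conversely, $\T_n$ contains the operators $h_{1,a}=\cupp_{\langle a\rangle}$, and so contains the cup product with every class of $\Cong_n$. If $c\in H^*(Y,\Z_\ell)_{\st}$ has reductions $c_n$, then $\cupp_c=\varprojlim\cupp_{c_n}$ lies in $\T'_\ell$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:st}.}
The stable subspace is a subring of $\mathcal A$. By Lemma~\ref{lem:action} it is preserved by $\T'_\ell$, and $\T'_{\ell,\st}$ is its algebra of right multiplications. Thus $t\mapsto t(1)$ is a bijection $\T'_{\ell,\st}\to H^*(Y,\Z_\ell)_{\st}$, which is (i). Part (ii) follows from $H^*(Y,\Z_\ell)_{\st}\otimes\Q_\ell=H^*(Y,\Q)_{\st}\otimes\Q_\ell$. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:tr} and Corollary~\ref{cor:tr}}
\label{section5.2}
It remains to describe the trivial cohomology as a module over the stable subspace. This is a classical computation in characteristic zero.

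For $\sigma\in\mathcal M$, the factor of $\sK$ at $\sigma$ is $\mathrm{SO}_d$. The principal $\sK$-bundle $\sG(F)\backslash\sG(\mathbb A_F)/\sK_f\to Y$ thus gives an oriented vector bundle of rank $d$, and $\varepsilon^\sigma$ is its Euler class. Under both $\pi$ and $\widetilde\pi$, this $\sK$-bundle pulls back to the corresponding bundle on $Y_g$. Hence $\varepsilon^\sigma$ is super-trivial with any coefficients.

Let $\mathcal I$ be the algebra of invariant complex differential forms on $\sX$. These forms are harmonic, so $\mathcal I$ embeds in $H^*(Y,\C)$, and their classes are super-trivial. The algebra $\mathcal I$ is the cohomology of the compact dual of $\sX$, a product of spaces $\mathrm{SU}_d$, $\mathrm{SU}_d/\mathrm{SO}_d$ and $\mathrm{SU}_d/\mathrm{Sp}_{d/2}$. Its structure is known (see \cite[III.6]{mt}, and \cite{ghv} for the forms):
\begin{enumerate}[label=(\Alph*),start=3]
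\item The forms $\alpha^\sigma_{2j-1}$ with $2\le j\le d$ and $\sigma\in\Sigma_j$ generate a free exterior subalgebra of $\mathcal I$. Over it, $\mathcal I$ is free on the squarefree products of the Euler forms at the places of $\mathcal M$.
\end{enumerate}
By Chern--Weil theory, these products represent the classes $\varepsilon_J$.

\begin{lemma}
\label{lem:free}
For all but finitely many $\ell$, the module $H^*(Y,\Z_\ell)_{\tr}$ is free over $H^*(Y,\Z_\ell)_{\st}$ with basis $\{\varepsilon_J\mid J\subseteq\mathcal M\}$.
\end{lemma}

\begin{proof}
First we recall why a complex class that is Hecke trivial at one good place $v$ lies in $\mathcal I$. Let $\eta$ be its harmonic representative. The operators $T_g$ for $g\in G_v$ commute, and $T_{g^{-1}}$ is adjoint to $T_g$. So they are normal, and $T_g\eta=(\deg T_g)\eta$. Therefore
\[
\|\pi^*\eta-\widetilde\pi^*\eta\|^2=2(\deg T_g)\|\eta\|^2-2\operatorname{Re}(T_g\eta,\eta)_{L^2}=0.
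\]
Viewed as a vector-valued function on $\sG(F)\backslash\sG(\mathbb A_F)$, the form $\eta$ is thus right invariant under $G_v$. By strong approximation $\sG(F)G_v$ is dense in $\sG(\mathbb A_F)$, so the function is constant and $\eta\in\mathcal I$. Hence $H^*(Y,\C)_{\tr}=\mathcal I$. The eigenvalues $\deg T_g$ are rational. So over any field $\kk$ of characteristic zero, a single good place cuts out the trivial cohomology, and it equals $H^*(Y,\Q)_{\tr}\otimes\kk$.

Next, choose maximal compact subgroups compatibly, so that $\sX$ maps equivariantly to the symmetric space of $\SL_N(F\otimes\mathbb R)$. Over $\C$, the representation $\iota$ is a sum of $rd$ standard representations at each infinite place. So \eqref{eq:alpha} gives $\iota^*\alpha^\sigma_{2j-1}=rd\,\alpha^\sigma_{2j-1}$. This form vanishes for $j>d$, since the alternating product of at least $2d$ matrices of size $d$ is zero \cite{al}. By (B), the exterior subalgebra in (C) is exactly $H^*(Y,\C)_{\st}$.

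Let $\mathcal L\subseteq H^*(Y,\Z)$ be the preimage of $H^*(Y,\Q)_{\tr}$. We have shown that the map of finitely generated groups
\[
\bigoplus_{J\subseteq\mathcal M}H^*(Y,\Z)_{\st}\to\mathcal L,\qquad(c_J)\mapsto\sum_J\varepsilon_J\cup c_J,
\]
becomes an isomorphism over $\C$. Its kernel and cokernel are finite, so it becomes an isomorphism over $\Z_\ell$ for almost all $\ell$. If moreover $H^*(Y,\Z)$ has no $\ell$-torsion, then
\[
H^*(Y,\Z_\ell)_{\tr}=H^*(Y,\Z_\ell)\cap\big(H^*(Y,\Q)_{\tr}\otimes\Q_\ell\big)=\mathcal L\otimes\Z_\ell.\qedhere
\]
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:tr}.}
Take $\ell\notin S$ for which Lemma~\ref{lem:free} holds. The ring $\mathcal A$ contains the stable classes and the Euler classes, so it contains $H^*(Y,\Z_\ell)_{\tr}$. By Lemma~\ref{lem:action}, the operators of $\T'_\ell$ act there as cup products with stable classes, and every such cup product occurs. Part (i) is now Lemma~\ref{lem:free}, and (ii) follows by tensoring with $\Q_\ell$. \hfill$\square$

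\paragraph{Proof of Corollary~\ref{cor:tr}.}
Here $\mathcal M$ is empty. By Lemma~\ref{lem:free} and its proof, the trivial and stable subspaces coincide over $\Q$, and over $\Z_\ell$ for almost all $\ell$. Now apply Theorem~\ref{thm:st}. \hfill$\square$

\end{document}
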